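\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{stat}{Statement}[section]
\newtheorem{thm}[stat]{Theorem}
\newtheorem{prop}[stat]{Proposition}
\newtheorem{lemma}[stat]{Lemma}
\newtheorem{remark}[stat]{Remark}
\newtheorem{assump}[stat]{Assumption}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\Box$\medskip}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf A short proof of the joint H\"older continuity\\[2mm]
of the solution to the stochastic wave equation\\[2mm]
in dimension 3}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract:} We give a short proof of the theorem of Dalang and
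Sanz-Sol\'e on the H\"older continuity of the non-linear stochastic wave equation
in $\IR^3$, driven by a noise that is white in time and whose spatial covariance
is a Riesz kernel multiplied by a regular function. Time increments of the
fundamental solution are never estimated. Instead, a mean value formula
identifies the average of the stochastic convolution over a time interval with
its average over a sphere, up to a small remainder, so that regularity in space
implies regularity in time. Regularity in space follows from a decomposition
into two terms and one elementary bound on the covariance. The optimality of the
exponent for Riesz kernels is also proved.

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{align}\label{spde}
&\Big(\frac{\partial^2}{\partial t^2}-\Delta\Big)u(t,x)
 =\sigma(u(t,x))\,\dot F(t,x)+b(u(t,x)),\qquad t>0,\ x\in\IR^3,\\
&u(0,x)=v_0(x),\qquad \frac{\partial u}{\partial t}(0,x)=\tilde v_0(x),\nonumber
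\end{align}
with Lipschitz coefficients $\sigma$ and $b$. The noise $F$ is a centered
Gaussian process indexed by test functions, with
$$
E(F(\psi)F(\chi))=\int_0^\infty ds\int_{\IR^3}dy\int_{\IR^3}dz\,
\psi(s,y)f(y-z)\chi(s,z).
$$
Here $f(z)=\varphi(z)|z|^{-\beta}$, where $\beta\in\,]0,2[$ and $\nabla\varphi$
is H\"older continuous of order $\delta$ (see Assumption \ref{cov}). We write
\begin{equation}\label{tau}
\tau=\frac{2-\beta}{2}\wedge\frac{1+\delta}{2},
\qquad\mbox{so that } 0<\tau<1 .
\end{equation}

Suppose that $v_0\in C^2(\IR^3)$ and that $\Delta v_0$ and $\tilde v_0$ are
H\"older continuous of orders $\gamma_1$ and $\gamma_2$. Dalang and Sanz-Sol\'e
\cite[Theorem 4.11]{DS} proved that for $q\ge2$ and
$\alpha<\gamma_1\wedge\gamma_2\wedge\tau$,
\begin{equation}\label{goal}
E(|u(t,x)-u(\bar t,y)|^q)\le C\,(|t-\bar t|+|x-y|)^{\alpha q}
\end{equation}
on bounded sets, and hence that the sample paths are jointly H\"older continuous
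of any such order. They also showed that the exponent cannot be improved when
$\varphi\equiv1$ \cite[Theorem 5.1]{DS}. We give a new proof of these results.
Our main statement, Theorem \ref{main}, is slightly stronger: the hypothesis on
$\Delta v_0$ is not used, and (\ref{goal}) holds with $\alpha=\gamma_2\wedge\tau$.

The difficulty is that the fundamental solution $G(t)$ is a measure carried by a
sphere, so its increments are not small in total variation. The idea of \cite{DS}
is to move these increments onto $f$ and $\sigma(u)$. It is carried out there by
means of regularised kernels, fractional Sobolev norms and five estimates on
integrated increments of $f$. Hu, Huang and Nualart \cite{HHN} simplified the
method, and extended it to other covariances, by applying Gronwall's lemma
directly to moments of increments. Theirs is the simplest approach that we know
of, and the later works \cite{MS} and \cite{HT} build on it. In both \cite{DS} and
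\cite{HHN}, the quadratic variation of a space increment is expanded into four
terms. Time increments then need a separate and harder analysis. One sphere is
dilated onto another, and first and second order differences of $f$ along these
dilations must be integrated over pairs of spheres. This is the role of Lemmas
6.3--6.5 in \cite{DS}, and of the additional hypotheses in \cite[Section 4]{HHN}
and \cite[Assumption 1.1]{HT}.

Two observations remove most of this work. The principal one is that
\emph{regularity in time is a consequence of regularity in space}. A smooth
solution $V$ of the homogeneous wave equation in $\IR^3$ satisfies
\begin{equation}\label{asg}
\frac1{2\ep}\int_{-\ep}^{\ep}V(t+r,x)\,dr
=\frac1{4\pi\ep^2}\int_{|z|=\ep}V(t,x+z)\,d{\rm area}(z).
\end{equation}
For the stochastic convolution, this formula remains true up to an error of order
$\ep^{(3-\beta)/2}$. If $V$ is $\alpha$-H\"older continuous in space, it is
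therefore within $C\ep^\alpha$ of its own time average. Since $\alpha<1$, this
forces $\alpha$-H\"older continuity in time. No increment of $f$ enters the
argument.

The second observation concerns space increments. The four terms mentioned above
are the expansion of the square of a sum of two vectors in a Hilbert space. If we
use the triangle inequality instead, the cross terms disappear, together with all
the estimates on first order differences of $f$. A single bound on the
increments of $f$ remains (Lemma \ref{second}), and it is an exercise in
calculus.

Several ingredients come from earlier work. The transfer of space increments to
$f$ and $\sigma(u)$ is due to \cite{DS}. The use of Gronwall's lemma for
pointwise moments, of the explicit form of $G(s)*G(t)$, and of the weighted
integral in Lemma \ref{second} is taken from \cite{HHN}. Formula (\ref{asg}) is a
case of the mean value theorem of \'Asgeirsson \cite{As}, and the dyadic
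iteration that ends the proof of Proposition \ref{time} is the classical one
behind Marchaud's inequality \cite{Ma}. To our knowledge, these last two tools
have not been applied to (\ref{spde}) before. Apart from standard facts of
stochastic calculus and Fourier analysis, the proof is self-contained.

In Section \ref{s2} we prove the mean value formula for $G$ and describe the
measures that serve as integrands. Section \ref{s3} contains the two arguments
outlined above, for a general integrand. They are applied to (\ref{spde}) in
Section \ref{s4}. Optimality is treated in Section \ref{s5}, and the bound on $f$
in Section \ref{s6}. Throughout, $q\in[2,\infty[$ and $\|\cdot\|_q$ is the norm of
$L^q(\Omega)$. Constants may depend on $q$, on the data and on the bounded sets
under consideration, but never on the size of an increment.

\section{The wave kernel and the covariance}\label{s2}

\subsection{A mean value formula for the fundamental solution}

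For $t>0$, let $S(t)$ be the uniform probability measure on the sphere
$\{|z|=t\}$. The fundamental solution is $G(t)=tS(t)$, and its Fourier transform
is $\cF G(t)(\xi)=\sin(t|\xi|)/|\xi|$. We set $G(t)=0$ for $t\le0$.

\begin{lemma}\label{kernel}
Let $\ep>0$.

(a) For $t>0$,
$$
G(\ep)*G(t)=\frac12\int_{|t-\ep|}^{t+\ep}G(r)\,dr
=1_{\{|t-\ep|<|z|<t+\ep\}}\,\frac{dz}{8\pi|z|}.
$$

(b) For $t\in\IR$,
$$
\frac1{2\ep}\int_{-\ep}^{\ep}G(t+r)\,dr=S(\ep)*G(t)+R_\ep(t),
\quad\mbox{where } R_\ep(t)=1_{\{|z|<\ep-|t|\}}\,\frac{dz}{8\pi\ep|z|}.
$$
\end{lemma}

\begin{proof}
The first equality in (a) is the Fourier transform of
$$
\frac{\sin(\ep|\xi|)\sin(t|\xi|)}{|\xi|^2}
=\frac12\int_{|t-\ep|}^{t+\ep}\frac{\sin(r|\xi|)}{|\xi|}\,dr,
$$
and the second is integration in polar coordinates. If $t\ge\ep$, then (b) is (a)
divided by $\ep$, and if $t\le-\ep$, all terms vanish. If $|t|<\ep$, the
left-hand side of (b) is $\frac1{2\ep}\int_0^{t+\ep}G(r)\,dr$, while
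$S(\ep)*G(t)=\frac1{2\ep}\int_{\ep-|t|}^{t+\ep}G(r)\,dr$ (both sides are zero when
$t\le 0$). The difference is $\frac1{2\ep}\int_0^{\ep-|t|}G(r)\,dr=R_\ep(t)$.
\end{proof}

\subsection{The covariance and measures of finite energy}

Let $k_\beta(z)=|z|^{-\beta}$, with $k_\beta(0)=\infty$. The following hypothesis,
which is that of \cite{DS}, is in force throughout the paper.

\begin{assump}\label{cov}
The covariance density is $f=\varphi k_\beta$, with $\beta\in\,]0,2[$. The
function $\varphi\in C^1(\IR^3)$ is positive and bounded, and $\nabla\varphi$ is
bounded and H\"older continuous of order $\delta\in\,]0,1]$.
\end{assump}

Let $\cH$ be the separable Hilbert space obtained by completing
$C_0^\infty(\IR^3)$ for the semi-inner product
$\langle\psi,\chi\rangle=\iint\psi(y)f(y-z)\chi(z)\,dy\,dz$. For signed measures
with compact support, set
$$
\cE(\nu,\nu')=\iint|\nu|(dy)\,|\nu'|(dz)\,k_\beta(y-z),\qquad
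\cE(\nu)=\cE(\nu,\nu).
$$
The kernel $k_\beta(z)=c\int_0^\infty\lambda^{\beta/2-1}e^{-\lambda|z|^2}d\lambda$
is a mixture of bounded non-negative definite functions, so
\begin{equation}\label{cs}
2\cE(\nu,\nu')\le\cE(\nu)+\cE(\nu').
\end{equation}
Thus the measures with $\cE(\nu)<\infty$ form a vector space $\cM$. We shall use
two examples:
\begin{equation}\label{energies}
\cE(G(t))=Ct^{2-\beta}\quad(t>0),\qquad
\cE(R_\ep(t))\le C\ep^{2-\beta}\,1_{\{|t|<\ep\}}.
\end{equation}
The first follows from Lemma \ref{kernel}(a) with $\ep=t$. For the second, note
that $R_\ep(t)\le R_\ep(0)$ and that $\cE(R_\ep(0))=\ep^{2-\beta}\cE(R_1(0))$ by
scaling. The last energy is finite because $R_1(0)$ has a square integrable
density and $k_\beta$ is locally integrable.

\begin{lemma}\label{embed}
Mollification defines a linear map from $\cM$ into $\cH$, for which
$$
\langle\nu,\nu'\rangle=\iint\nu(dy)\,\nu'(dz)\,f(y-z).
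$$
\end{lemma}

\begin{proof}
Let $\psi_n(z)=n^3\psi_1(nz)$, where $\psi_1\in C_0^\infty(\IR^3)$ is an even
probability density. The function $k_\beta*\psi_1$ is bounded and is
$O(|z|^{-\beta})$ at infinity. By scaling, $k_\beta*\psi_n\le Ck_\beta$ for all
$n$. Hence $f*\psi_n*\psi_m$ is bounded by $Ck_\beta$, and it tends to $f$ away
from the origin as $n,m\to\infty$. The diagonal is negligible for
$|\nu|\otimes|\nu'|$, since $\cE(\nu,\nu')<\infty$. By dominated convergence,
$\langle\nu*\psi_n,\nu'*\psi_m\rangle$ tends to the stated integral. In
particular, $(\nu*\psi_n)$ is a Cauchy sequence in $\cH$.
\end{proof}

\section{Regularity of the stochastic integral}\label{s3}

The formula $W_t(\psi)=F(1_{[0,t]}\psi)$ defines a cylindrical Wiener process on
$\cH$, and we use its augmented filtration. The It\^o integral with respect to $W$
extends the integrals of Walsh \cite{W} and Dalang \cite{D} (see
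\cite[Section 2]{DQ}). We need three standard properties of this integral, for
progressively measurable $\cH$-valued integrands (see \cite[Chapter 4]{DZ} and
\cite{SY}). First, by the inequalities of Burkholder and Minkowski,
\begin{equation}\label{bdg}
\Big\|\int_0^\infty\langle\Phi_s,dW_s\rangle\Big\|_q^2
\le C\int_0^\infty\big\|\,\|\Phi_s\|_\cH^2\,\big\|_{q/2}\,ds .
\end{equation}
Secondly, if a square integrable integrand $\Phi^\lambda$ is jointly measurable
for the Borel $\sigma$-field in a parameter $\lambda$ and the progressive
$\sigma$-field, then its indefinite integral has a version with the same
property. Thirdly, if moreover $E\int\|\Phi^\lambda_s\|_\cH^2\,ds$ is bounded in
$\lambda$, then the integral commutes with averages over $\lambda$ (the stochastic
Fubini theorem).

A random field $Z$ on $\IR_+\times\IR^3$ will be called \emph{admissible} if it is
progressively measurable and $\|Z(s,y)\|_q$ is locally bounded for every $q$. A
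\emph{kernel} is a measurable family $\nu=(\nu_s,\ s\ge0)$ of non-negative
measures such that $\int\cE(\nu_s)\,ds<\infty$ and, for some $L$, $\nu_s$ is
carried by $\{|y|\le L\}$ and vanishes for $s>L$. In order to treat the noise and
the drift together, we take $Z=(Z^1,Z^2)$ with values in $\IR^2$ and set
$$
\cI(\nu,Z)=\int_0^\infty\langle Z^1(s)\nu_s,dW_s\rangle
+\int_0^\infty ds\int_{\IR^3}Z^2(s,y)\,\nu_s(dy).
$$

\begin{lemma}\label{basic}
Let $Z$ be admissible.

(a) For any kernel $\nu$, $\cI(\nu,Z)$ is well defined. If $m$ is a Borel function
such that $\|Z(s,y)\|_q\le m(s)$ on the support of $\nu_s$, then, with $C$
depending only on $q$, $f$ and $L$,
$$
\|\cI(\nu,Z)\|_q^2\le C\int_0^\infty m(s)^2\,\cE(\nu_s)\,ds .
$$

(b) Let $(\nu^\lambda)$ be a measurable family of kernels with the same $L$ and
with $\sup_\lambda\int\cE(\nu^\lambda_s)\,ds<\infty$. For any probability measure
$\pi$,
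$$
\int\pi(d\lambda)\,\cI(\nu^\lambda,Z)
=\cI\Big(\int\pi(d\lambda)\,\nu^\lambda,Z\Big)\quad\mbox{a.s.}
$$
\end{lemma}

\begin{proof}
(a) By the inequalities of Minkowski and Cauchy-Schwarz,
$$\|\cE(Z^1(s)\nu_s)\|_{q/2}\le m(s)^2\cE(\nu_s).$$
Since $m$ can be chosen bounded, $Z^1(s)\nu_s\in\cM$ outside a $ds\,dP$-null set,
on which we replace it by $0$. This $\cH$-valued process is progressively
measurable, because by Lemma \ref{embed},
\begin{equation}\label{weak}
\langle Z^1(s)\nu_s,\psi\rangle=\int Z^1(s,y)\,(f*\psi)(y)\,\nu_s(dy),
\qquad\psi\in C_0^\infty(\IR^3).
\end{equation}
As $\|\cdot\|_\cH^2\le C\cE$, the bound for the first term of $\cI(\nu,Z)$ follows
from (\ref{bdg}). The norm of the second term is at most
$\int_0^Lm(s)\nu_s(\IR^3)\,ds$, and $\nu_s(\IR^3)^2\le(2L)^\beta\cE(\nu_s)$.

(b) The mixture is a kernel by (\ref{cs}). By (\ref{weak}), the average in $\cH$
of the $Z^1(s)\nu_s^\lambda$ is the product of $Z^1(s)$ and the mixture. The claim
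is then given by the stochastic and ordinary Fubini theorems.
\end{proof}

For $(t,x)\in\IR\times\IR^3$, let $G^{t,x}_s$ be the translate of $G(t-s)$ by $x$,
and define
$$
V_Z(t,x)=\cI(G^{t,x},Z).
$$
Then $V_Z(t,x)=0$ for $t\le0$. By (\ref{energies}), Lemma \ref{basic}(a) and the
measurability property recalled above, $V_Z$ has an admissible version, which we
always use. Estimates will be made on the cones
$$
K_L=\{(t,x):\ t\ge0,\ |x|+t\le L\}.
$$
If $(t,x)\in K_L$ and $y$ is in the support of $G^{t,x}_s$, then $(s,y)\in K_L$.

\subsection{Increments in space}

Fix $L$. For an admissible field $X$ and $h\in\IR^3$, set
$$
m_X(t,h)=\sup\big\{\|X(s,x+h)-X(s,x)\|_q:\ s\le t,\ (s,x),(s,x+h)\in K_L\big\},
$$
with $\sup\emptyset=0$. This is a bounded non-decreasing function of $t$.

\begin{prop}\label{space}
Let $Z$ be admissible and $N=\sup_{K_L}\|Z\|_q$. For $t\in[0,L]$ and $|h|\le2L$,
$$
m_{V_Z}(t,h)^2\le C\Big(N^2|h|^{2\tau}+\int_0^tm_Z(s,h)^2\,ds\Big).
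$$
\end{prop}

\begin{proof}
Let $(t,x)$ and $(t,x+h)$ belong to $K_L$, and put $Z_h(s,y)=Z(s,y-h)$. Then
$V_Z(t,x+h)-V_Z(t,x)=A+B$, where
$$
A=\cI(G^{t,x+h},Z-Z_h),\qquad B=\cI(G^{t,x+h},Z_h)-\cI(G^{t,x},Z).
$$
On the support of $G_s^{t,x+h}$, both $(s,y)$ and $(s,y-h)$ lie in $K_L$. Lemma
\ref{basic}(a) and (\ref{energies}) give $\|A\|_q^2\le C\int_0^tm_Z(s,h)^2\,ds$.

The measure $Z_h(s)G_s^{t,x+h}$ is the translate by $h$ of $Z(s)G_s^{t,x}$.
Consequently, the two drift terms in $B$ cancel, and
$B=\int_0^t\langle\mu^h_s-\mu_s,dW_s\rangle$, where $\mu_s=Z^1(s)G_s^{t,x}$ and
$\mu_s^h$ is its translate. With the notation
$$
D^2f(z,h)=f(z+h)-2f(z)+f(z-h),
$$
Lemma \ref{embed} gives
$$
\|\mu^h_s-\mu_s\|_\cH^2=-\iint\mu_s(dy)\,\mu_s(dz)\,D^2f(y-z,h).
$$
Now $\|Z^1(s,y)Z^1(s,z)\|_{q/2}\le N^2$ on the domain of integration, and the
image of $G_s^{t,x}\otimes G_s^{t,x}$ under $(y,z)\mapsto y-z$ is $G(t-s)*G(t-s)$.
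By (\ref{bdg}), Lemma \ref{kernel}(a) and Lemma \ref{second},
$$
\|B\|_q^2\le CN^2\int_{|z|\le2L}|D^2f(z,h)|\,\frac{dz}{|z|}\le CN^2|h|^{2\tau}.
$$
The resulting bound on $\|A+B\|_q^2$ is non-decreasing in $t$, so we may take the
supremum that defines $m_{V_Z}$.
\end{proof}

\subsection{From increments in space to increments in time}

\begin{prop}\label{time}
Let $Z$ be admissible, $V=V_Z$ and $\alpha\in\,]0,\tau]$. Suppose that on each
bounded subset of $\IR_+\times\IR^3$,
\begin{equation}\label{hyp}
\|V(t,x)-V(t,y)\|_q\le C|x-y|^\alpha .
\end{equation}
Then on each such set, $\|V(t,x)-V(\bar t,x)\|_q\le C|t-\bar t|^\alpha$.
\end{prop}

\begin{proof}
Fix $T>0$ and let $x$ range over a bounded set. All constants below are uniform in
$x$. For $\ep\in\,]0,1]$ and $t\in\,]-\infty,T+1]$, set
$$
M_\ep(t)=\frac1{2\ep}\int_{-\ep}^{\ep}V(t+r,x)\,dr .
$$
Let $R^{t,x}_{\ep,s}$ be the translate of $R_\ep(t-s)$ by $x$. Lemma
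\ref{kernel}(b), applied at time $t-s$, and Lemma \ref{basic}(b) yield the mean
value formula
\begin{equation}\label{mvf}
M_\ep(t)=\int_{\IR^3}S(\ep,dz)\,V(t,x+z)+\cI(R_\ep^{t,x},Z).
\end{equation}
By (\ref{hyp}), the first term on the right is within $C\ep^\alpha$ of $V(t,x)$ in
$L^q(\Omega)$. By Lemma \ref{basic}(a) and (\ref{energies}), the norm of the second
is at most $C\ep^{(3-\beta)/2}\le C\ep^\alpha$. Therefore
\begin{equation}\label{close}
\|M_\ep(t)-V(t,x)\|_q\le C_0\,\ep^\alpha .
\end{equation}

Define $\omega(\ep)=\sup_{t\le T}\|V(t+\ep,x)-V(t,x)\|_q$. This function is
bounded on $]0,2]$, since $V$ is admissible and vanishes at negative times. For
$t\le T$ and $\ep\le1$,
$$
M_\ep(t+\ep)-M_\ep(t)=\frac1{2\ep}\int_{t-\ep}^{t}\big(V(r+2\ep,x)-V(r,x)\big)\,dr,
$$
and the norm of the right-hand side is at most $\frac12\omega(2\ep)$. Using
(\ref{close}) at times $t$ and $t+\ep$, we obtain
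$$
\omega(\ep)\le2C_0\,\ep^\alpha+\tfrac12\,\omega(2\ep),\qquad 0<\ep\le1 .
$$
Iterate this inequality $n$ times, where $1<2^n\ep\le2$. Since $\alpha<1$ and
$2^{-n}<\ep$,
$$
\omega(\ep)\le2C_0\,\ep^\alpha\sum_{j=0}^{n-1}2^{-j(1-\alpha)}
+2^{-n}\omega(2^n\ep)\le C\ep^\alpha .
$$
This proves the claim when $|t-\bar t|\le1$. For larger increments, it follows from
the local boundedness of $\|V\|_q$.
\end{proof}

\section{Sample paths of the solution}\label{s4}

We now assume that $\sigma$ and $b$ are Lipschitz, and write $g=(\sigma,b)$. We
also assume that $v_0\in C^1(\IR^3)$ and that $\nabla v_0$ and $\tilde v_0$ are
locally H\"older continuous of order $\gamma\in\,]0,1]$. No growth condition is
imposed on the initial data. We set $\alpha=\gamma\wedge\tau$.

\subsection{Construction of the solution}

The contribution $w(t)=\frac d{dt}G(t)*v_0+G(t)*\tilde v_0$ of the initial data is
given by Kirchhoff's formula
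$$
w(t,x)=\int_{\IR^3}S(1,d\theta)\,
\big(v_0(x+t\theta)+t\,\theta\cdot\nabla v_0(x+t\theta)+t\,\tilde v_0(x+t\theta)\big).
$$
The integrand is locally $\gamma$-H\"older continuous in $(t,x)$, uniformly in
$\theta$, and hence so is $w$. The mild form of (\ref{spde}) is
\begin{equation}\label{mild}
u(t,x)=w(t,x)+V_{g(u)}(t,x)\quad\mbox{a.s.},\qquad t\ge0,\ x\in\IR^3 .
\end{equation}

\begin{prop}\label{exist}
Equation (\ref{mild}) has an admissible solution, which is unique up to
modification.
\end{prop}

\begin{proof}
The Picard iterates $u^0=w$, $u^{n+1}=w+V_{g(u^n)}$ are admissible. Fix $L$ and
$q$, and let $d_n(t)$ be the supremum of $\|u^{n+1}(s,x)-u^n(s,x)\|_q$ over
$(s,x)\in K_L$ with $s\le t$. Lemma \ref{basic}(a) gives
$d_n(t)^2\le C\int_0^td_{n-1}(s)^2\,ds$, so $d_n(L)^2\le d_0(L)^2(CL)^n/n!$. Thus
$u^n(t,x)$ converges a.s., and in $L^q(\Omega)$ locally uniformly in $(t,x)$. Let
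$u$ be the limit where it exists and $0$ elsewhere. Then $u$ is admissible, and it
solves (\ref{mild}) by Lemma \ref{basic}(a). The same integral inequality holds for
the difference of two solutions, which gives uniqueness by Gronwall's lemma.
\end{proof}

\subsection{H\"older continuity in space and time}

\begin{thm}\label{main}
Assume that:
\begin{description}
\item{(a)} $f$ satisfies Assumption \ref{cov};
\item{(b)} $v_0\in C^1(\IR^3)$, and $\nabla v_0$ and $\tilde v_0$ are locally
H\"older continuous of order $\gamma\in\,]0,1]$;
\item{(c)} $\sigma$ and $b$ are Lipschitz functions.
\end{description}
Let $\alpha=\gamma\wedge\frac{2-\beta}2\wedge\frac{1+\delta}2$. For every $T>0$,
bounded set $D\subset\IR^3$ and $q\in[2,\infty[$, there is $C<\infty$ such that
the solution of (\ref{mild}) satisfies
\begin{equation}\label{result}
E(|u(t,x)-u(\bar t,y)|^q)\le C\,(|t-\bar t|+|x-y|)^{\alpha q}
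\end{equation}
for all $(t,x),(\bar t,y)\in[0,T]\times D$. Consequently, $u$ has a version whose
sample paths are a.s.\ H\"older continuous on $[0,T]\times D$, jointly in $(t,x)$,
of every order less than $\alpha$.
\end{thm}

\begin{proof}
Fix $L$. Since $g$ is Lipschitz, $g(u)$ is admissible and $m_{g(u)}\le Cm_u$. By
(\ref{mild}), the regularity of $w$ and Proposition \ref{space},
$$
m_u(t,h)^2\le C|h|^{2\alpha}+C\int_0^tm_u(s,h)^2\,ds,\qquad t\le L,\ |h|\le2L .
$$
As $m_u$ is bounded, Gronwall's lemma gives $m_u(L,h)\le C|h|^\alpha$. This bounds
the space increments of $u$ on every cone, hence on every bounded set.

It follows that $V_{g(u)}=u-w$ satisfies (\ref{hyp}). Proposition \ref{time}
bounds its time increments, and therefore those of $u$. This proves
(\ref{result}). Since $q$ is arbitrary, the last assertion follows from
Kolmogorov's continuity theorem.
\end{proof}

The hypotheses of \cite[Theorem 4.11]{DS} imply (b) with $\gamma=\gamma_2$, so
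(\ref{result}) contains (\ref{goal}). It also gives fractional Sobolev regularity
in space: for $\rho\in\,]0,\alpha[$ and a bounded domain $D$,
$$
\sup_{t\le T}E\int_D\int_D\frac{|u(t,x)-u(t,y)|^q}{|x-y|^{3+\rho q}}\,dx\,dy
\le C\int_D\int_D|x-y|^{(\alpha-\rho)q-3}\,dx\,dy<\infty .
$$

\begin{remark}{\rm
The field $u$ is a version of the solution considered in \cite{DS}. There, the
unknown is an $L^2(\IR^3)$-valued process restricted to the sets
$D_t=\{y:d(y,D)\le a(T-t)\}$, with $a\ge1$. The integrands are multiplied by
$1_{D_s}$, and the stochastic integral is that of Dalang and Mueller \cite{DM}. For
an adapted integrand that is mean-square continuous with values in $L^2(\IR^3)$,
that integral agrees $dx\,dP$-a.e.\ with the pointwise integral used here
\cite[Section 2.5]{DQ}. The process $\sigma(u(s))1_{D_s}$ is such an integrand, by
(\ref{result}) and because $s\mapsto1_{D_s}$ is continuous in $L^2(\IR^3)$. If
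$x\in D_t$, then $G_s^{t,x}$ is carried by $D_s$, so the indicator has no effect.
Hence $u(t)1_{D_t}$ solves the equation of \cite{DS}. That equation has only one
solution, by Gronwall's lemma: its stochastic term \cite[Theorem 6]{DM} and its
drift term both have second moment in $L^2(\IR^3)$ at most
$C\int_0^tE\|Z(s)\|^2_{L^2(\IR^3)}\,ds$, where $Z$ is the integrand.
}\end{remark}

\section{Optimality of the exponent}\label{s5}

In this section, $v_0=\tilde v_0=0$, $\sigma\equiv1$, $b\equiv0$ and $f=k_\beta$.
Then $u$ is a centered Gaussian field, and Theorem \ref{main} applies with
$\alpha=\frac{2-\beta}2$. The lower bounds below are those of
\cite[Theorem 5.1]{DS}, and we use the same Fourier representation.

\begin{thm}\label{sharp}
Fix $t_0,L>0$. There is $c>0$ such that for $t\ge t_0$, $x\in\IR^3$, $|h|\le L$
and $\ep\in[0,L]$,
$$
\|u(t,x+h)-u(t,x)\|_2^2\ge c|h|^{2-\beta},\qquad
\|u(t+\ep,x)-u(t,x)\|_2^2\ge c\,\ep^{2-\beta}.
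$$
For $\rho>\frac{2-\beta}2$, a.s., neither $u(t,\cdot)$ near $x$ nor $u(\cdot,x)$
near $t$ is $\rho$-H\"older continuous.
\end{thm}

\begin{proof}
For test functions, $\|\psi\|_\cH^2=c\int|\cF\psi(\xi)|^2|\xi|^{\beta-3}d\xi$. By
Fatou's lemma, the corresponding lower bound holds on $\cM$. The It\^o isometry
then gives
\begin{align*}
\|u(t,x+h)-u(t,x)\|_2^2&\ge c\int_{\IR^3}\frac{d\xi}{|\xi|^{5-\beta}}\,
 \sin^2\Big(\frac{\xi\cdot h}2\Big)\int_0^t\sin^2(s|\xi|)\,ds,\\
\|u(t+\ep,x)-u(t,x)\|_2^2&\ge c\int_{\IR^3}\frac{d\xi}{|\xi|^{5-\beta}}\,
 \sin^2\Big(\frac{\ep|\xi|}2\Big)\int_0^t\cos^2\Big(\big(s+\frac\ep2\big)|\xi|\Big)\,ds .
\end{align*}
Both $ds$-integrals are at least $\frac t2-\frac1{2|\xi|}$, which is at least
$\frac{t_0}4$ when $|\xi|\ge2/t_0$. Restrict to this region and substitute
$\eta=|h|\xi$, respectively $\eta=\ep\xi$. This produces the factor
$|h|^{2-\beta}$, respectively $\ep^{2-\beta}$. The remaining integral is over a
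set containing $\{|\eta|\ge2L/t_0\}$, so it is bounded below by a positive
constant.

The Gaussian variables $X_n=n^\rho(u(t+\frac1n,x)-u(t,x))$ therefore have
variances tending to infinity. For every $N$,
$P(\sup_n|X_n|\le N)\le\inf_nP(|X_n|\le N)=0$, so $\sup_n|X_n|=\infty$ a.s. The
same argument applies to space increments.
\end{proof}

\section{An integrated increment of the covariance}\label{s6}

It remains to prove the bound used in Proposition \ref{space}.

\begin{lemma}\label{second}
For every $L>0$, there is $C<\infty$ such that for $|h|\le L$,
$$
\int_{|z|\le L}|D^2f(z,h)|\,\frac{dz}{|z|}\le C\big(|h|^{2-\beta}+|h|^{1+\delta}\big)
\le C|h|^{2\tau}.
$$
\end{lemma}

\begin{proof}
On $\{|z|\le2|h|\}$, we bound $|D^2f(z,h)|$ by
$C(k_\beta(z+h)+k_\beta(z)+k_\beta(z-h))$. The substitution $z=|h|y$ shows that
this region contributes at most $C|h|^{2-\beta}$. The constant is finite because
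$1+\beta<3$, and it does not depend on the direction of $h$.

On $\{2|h|<|z|\le L\}$, we use the identity
\begin{align*}
D^2f(z,h)={}&\varphi(z)\,D^2k_\beta(z,h)+k_\beta(z-h)\,D^2\varphi(z,h)\\
&+\big(\varphi(z+h)-\varphi(z)\big)\big(k_\beta(z+h)-k_\beta(z-h)\big).
\end{align*}
The segment $[z-h,z+h]$ stays at distance at least $|z|/2$ from the origin. By
Taylor's formula, the first term is at most $C|h|^2|z|^{-\beta-2}$ in absolute
value, and the third at most $C|h|^2|z|^{-\beta-1}\le CL|h|^2|z|^{-\beta-2}$. The
second is at most $C|h|^{1+\delta}|z|^{-\beta}$, since
$$
D^2\varphi(z,h)=\int_0^1h\cdot\big(\nabla\varphi(z+\lambda h)
-\nabla\varphi(z-\lambda h)\big)\,d\lambda .
$$
In polar coordinates, this region contributes at most
$$
C|h|^2\int_{2|h|}^\infty r^{-\beta-1}\,dr+C|h|^{1+\delta}\int_0^Lr^{1-\beta}\,dr
\le C\big(|h|^{2-\beta}+|h|^{1+\delta}\big),
$$
because $0<\beta<2$.
\end{proof}

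\end{document}
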